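# The Limits of the Mas-Colell and Zhou Bargaining Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the asymptotic behavior of the Mas-Colell and Zhou bargaining sets in replicas of a smooth exchange economy. Anderson, Trockel, and Zhou (1997) gave an example in which these sets do not shrink to the Walrasian allocations. We show that the failure is generic: for arbitrary smooth preferences, any numbers of goods and types, and almost all endowments, both sets retain a positive measure of equal-treatment imputations. We also identify the surviving imputations, up to a set of vanishing measure. For the Mas-Colell set, the criterion is whether a translate of an explicit convex set, built from substitution and income effects, contains an integer point.

## 1 Introduction

Consider a group of traders who may reject a proposed allocation and trade among themselves. The core discards every allocation to which some coalition objects. A bargaining set, following Aumann and Maschler (1964), discards an allocation only if some objection is *justified*, meaning that no coalition can counter it. Mas-Colell (1989) proved that, with a continuum of traders, justified objections eliminate every non-Walrasian allocation. This strengthened the core equivalence theorem of Aumann (1964).

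Core equivalence has a finite counterpart, since the core shrinks to the Walrasian allocations under replication (Debreu and Scarf, 1963). Anderson, Trockel, and Zhou (1997) showed that the corresponding statement can fail for Mas-Colell's bargaining set and for that of Zhou (1994). Their example has two goods and two types with the same Cobb–Douglas utility.

To see the difficulty, suppose that the justified objection in the continuum economy uses all traders of type 1 and a fraction $\beta$ of type 2. In the $r$-fold replica it needs $r\beta$ traders of type 2, and this is rarely an integer. Rounding has only a small effect on each member, but any loss, however small, may invite a counterobjection.

Two questions remain. Is nonconvergence exceptional or typical? And if the bargaining sets do not approach the Walrasian allocations, what do they approach? To our knowledge, neither question has been answered for general smooth economies.

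We answer both for equal-treatment imputations. When several types join a coalition in full, small transfers among them change aggregate demand and may absorb the rounding error. The transfers are limited, because a group that receives too much will be expelled. We compute the set of rounding errors that can be absorbed and call it the ***window*** of the objection. Our main result says that, up to a set of vanishing measure, an imputation is eliminated from the Mas-Colell set exactly when one of its continuum objections can be rounded within its window. The Zhou set has a simpler limit, which contains the core of the unreplicated economy.

It follows that nonconvergence is generic. In almost every economy, both sets asymptotically occupy nearly all of a small neighborhood of each Walrasian imputation. Nevertheless, the integer problem is not always decisive. In a Cobb–Douglas example with three goods, windows eliminate an open set of core imputations.

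Section 2 describes the model. Section 3 introduces fractional objections and their windows. Section 4 states the main results and gives examples. Section 5 reviews earlier work, and Section 6 concludes. The longer proofs are in the Appendix.

## 2 The replica economy

There are $\ell\ge2$ goods and a set $N=\{1,\dots,n\}$ of types, with $n\ge2$. Type $i$ has an endowment $\omega_i\in\mathbb R^\ell_{++}$ and a $C^\infty$ utility function $U_i:\mathbb R^\ell_{++}\to\mathbb R$. As in Debreu (1972), we assume that $DU_i\gg0$, that $D^2U_i$ is negative definite on the orthogonal complement of $DU_i$, and that upper contour sets are closed in $\mathbb R^\ell$. Utilities are fixed throughout, and "almost every $\omega$" refers to Lebesgue measure.

Good $\ell$ is the numeraire, so a price is a vector $p\in\mathbb R^{\ell-1}_{++}$. Let $e_i$ be the expenditure function, and let
$$c_i(p,t)=e_i(p,t)-(p,1)\cdot\omega_i$$
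be the transfer that type $i$ needs to reach utility $t$. Let $z_i(p,\tau)$ be its net demand for the first $\ell-1$ goods when it receives the transfer $\tau$. Write $z_i(p)=z_i(p,0)$ and $m_i(p)=\partial_\tau z_i(p,0)$, and let $v_i(p)$ be its utility without a transfer.

These functions are smooth, $\partial_tc_i>0$, and $D_p^2c_i$ is negative definite (see Mas-Colell, 1985). Moreover,
$$c_i(p,v_i(p))=0,\qquad D_pc_i(p,t)=z_i(p,c_i(p,t)),\qquad Dz_i(p)=D^2_pc_i(p,v_i(p))-m_i(p)z_i(p)^\top .$$

An *imputation* is the utility vector of an individually rational and Pareto optimal allocation. Let $P$ be the compact set of imputations. Near $P$, the Pareto frontier is the zero set of the smooth function
$$\varphi(u)=\max_q\sum_{i\in N}c_i(q,u_i),$$
whose gradient is strictly positive. Let $\lambda$ be surface measure on $P$. For every nonempty proper subset $I$ of $N$, the distribution of $u_I$ under $\lambda$ is therefore absolutely continuous. An imputation is *Walrasian* if it equals $v(p)$ for some $p$ with $\sum_iz_i(p)=0$.

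The $r$-fold replica has $r$ agents of each type, and an imputation $u$ gives $u_i$ to every agent of type $i$. For an agent $a$, symbols such as $u_a$ and $c_a$ refer to the agent's type. An allocation for a coalition redistributes its members' endowments.

**Mas-Colell bargaining set.** An *objection* at $u$ is a coalition $S$ with an allocation $y$ for $S$ such that $U_a(y_a)\ge u_a$ on $S$, with at least one strict inequality. Put $t_a=U_a(y_a)$ on $S$ and $t_a=u_a$ off $S$. A *counterobjection* is a coalition $T$ with an allocation giving every $a\in T$ at least $t_a$, and some member more. (Requiring all members to gain is equivalent under our assumptions.) An objection with no counterobjection is *justified*. Let $M_r\subseteq P$ be the set of imputations with no justified objection.

**Zhou bargaining set.** Here all members of $S$ must gain strictly. A counterobjection need only give every $a\in T$ at least $t_a$, but $T$ must *cross* $S$: the sets $T\cap S$, $T\setminus S$, and $S\setminus T$ must be nonempty. Let $Z_r\subseteq P$ be the resulting set.

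The complements of $M_r$ and $Z_r$ are finite unions of projections of Borel sets, so both sets are $\lambda$-measurable. We will use three elementary facts.

- **(F1)** If $T$ can give every member $a$ at least $t_a$, then $\sum_Tc_a(q,t_a)\le0$ for all $q$. The inequality is strict if some member gets more.
- **(F2)** If $q\mapsto\sum_Tc_a(q,t_a)$ attains a negative maximum, then $T$ can give every member more than $t_a$. Indeed, at the maximizer the compensated demands clear the first $\ell-1$ markets and leave a surplus of good $\ell$.
- **(F3)** If $u\in P$ and $v(p)\le u$, then $u$ is Walrasian. Indeed, (F1) forces $c_i(p,u_i)=0$ for all $i$, so $p$ maximizes $\sum_ic_i(\cdot,u_i)$.

## 3 Fractional objections

We begin with the objections available in the continuum economy. The following is the finite-type form of Mas-Colell's (1989) Walrasian objection.

**Definition 1.** A ***fractional objection*** at $u\in P$ is a pair $(\beta,p)$, with $\beta\in[0,1]^N$ and $\max_i\beta_i=1$, such that
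$$\sum_{i}\beta_iz_i(p)=0,\qquad v_i(p)>u_i\Rightarrow\beta_i=1,\qquad v_i(p)<u_i\Rightarrow\beta_i=0 .$$
We write $J=\{i:\beta_i=1\}$, $F=\{i:0<\beta_i<1\}$, and $C=J\cup F$. The objection is *integral* if $F=\emptyset$.

The set of all such triples $(u,\beta,p)$ is compact. It is closed by definition. By Walras' law, some type in $C$ demands a bundle whose coordinate sum is at most that of its endowment. That bundle is individually rational, so it lies in a fixed compact subset of $\mathbb R^\ell_{++}$, and this confines $p$ to a compact set.

Let $W$ be the set of non-Walrasian imputations with an integral objection. At $u\in W$, let all agents with types in $J$ trade at $p$. Someone gains by (F3), and there is no counterobjection by (F1). Hence
$$M_r\subseteq P\setminus W\quad\text{for every }r. \tag{1}$$
In particular, $P\setminus W$ contains the core of the unreplicated economy.

Given $J$ and $F$, the pair $(p,\beta_F)$ is a zero of
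$$\Phi(q,b)=\Big(\sum_{j\in J}z_j(q)+\sum_{i\in F}b_iz_i(q),\ \big(c_i(q,u_i)\big)_{i\in F}\Big).$$
The derivative of $\Phi$ at this zero is
$$\Gamma=\begin{pmatrix}\Delta&z_F\\ z_F^\top&0\end{pmatrix},\qquad \Delta=\sum_i\beta_iDz_i(p),$$
where $z_F$ has columns $z_i(p)$, $i\in F$. For $\xi\in\mathbb R^C$, put $z(\xi)=\sum_C\xi_iz_i(p)$, and let $L=\{\xi:z(\xi)=0\}$. We regard $\beta$ as a strictly positive element of $L$.

A fractional objection is *regular* if the following conditions hold.

- **(R1)** $v_i(p)\ne u_i$ for all $i\notin F$.
- **(R2)** $\Delta$ and $\Gamma$ are nonsingular.
- **(R3)** The numbers $1$ and $\beta_i$, $i\in F$, are linearly independent over $\mathbb Q$.
- **(R4)** If $|C|\le\ell$, then $L=\mathbb R\beta$. If $|C|>\ell$, then no nonzero integer vector is orthogonal to $L$.

An imputation is *regular* if all its fractional objections are. By (R1), a regular imputation is not Walrasian.

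**Proposition 1.** *For almost every $\omega$, there are finitely many Walrasian imputations, and $\lambda$-almost every imputation is regular.*

Thus a typical objection with $F\ne\emptyset$ cannot be formed exactly in any replica. To describe when it can be rounded, define
$$A=-\sum_i\beta_iD_p^2c_i(p,v_i(p)),\qquad Q(\xi)=\tfrac12\,z(\xi)^\top A^{-1}z(\xi).$$
If a coalition of composition close to $r\beta$ expels $h_i$ members of each type $i$, the loss of their trades costs the others about $Q(h)/r$. The expelled group therefore cannot have been receiving much more than this in transfers. This leads to the following definition.

**Definition 2.** Suppose that $\Gamma$ is nonsingular. Let
$$\Theta=\Big\{\theta\in\mathbb R^J:\ \sum_{j\in J}\theta_j=0,\quad \theta\cdot\xi_J\le Q(\xi)\ \text{ for all }\xi\in\mathbb Z^J\times\mathbb R^F\Big\}.$$
For $\theta\in\mathbb R^J$, let $\Lambda\theta$ be the component $\eta\in\mathbb R^F$ of the solution of
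$$\Gamma\binom{\delta}{\eta}=\binom{-\sum_{J}\theta_jm_j(p)}{0}. \tag{2}$$
The ***window*** of the objection is $\Omega=\Lambda\Theta$. The objection is ***roundable at*** $r$ if $r\beta_F+\Omega$ contains a point of $\mathbb Z^F$. Integral objections count as roundable at every $r$.

The sets $\Theta$ and $\Omega$ are compact, convex, and symmetric about the origin. When each agent of type $j\in J$ receives $\theta_j/r$, the vector $\Lambda\theta$ is the change in the numbers of indifferent agents that keeps markets in balance.

Expelled groups correspond only to nonnegative integer vectors. The next lemma shows that these already impose all the constraints defining $\Theta$.

**Lemma 1.** *Let $(\beta,p)$ be regular. Suppose that $\theta\in\mathbb R^C$ satisfies $\theta\cdot\beta\ge0$ and $\theta\cdot h\le Q(h)$ for all $h\in\mathbb Z^C_+$. Then $\theta_F=0$ and $\theta_J\in\Theta$. Moreover, $\Theta=\{0\}$ if $|J|=1$ or $|C|>\ell$.*

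*Proof.* By Dirichlet's approximation theorem, there are $s_k\to\infty$ and integer vectors $g^k$ with $g^k-s_k\beta\to0$. For $h\in\mathbb Z^C$, the vector $h+g^k$ is eventually nonnegative, so
$$\theta\cdot h\le\theta\cdot(h+g^k)+o(1)\le Q(h+g^k)+o(1)=Q(h)+o(1).$$
Thus the inequality holds on $\mathbb Z^C$. For $\xi\in L$, rounding $s\xi$ to an integer vector shows that $s\,\theta\cdot\xi$ is bounded above over $s\in\mathbb R$. Hence $\theta\perp L$, and the inequality extends to the closure of $\mathbb Z^C+L$.

By Kronecker's theorem (Cassels, 1957, Chapter III), this closure is
$$\{\xi: a\cdot\xi\in\mathbb Z\text{ for all }a\in\mathbb Z^C\cap L^\perp\}.$$
By (R3), every such $a$ has $a_F=0$, so the closure contains $\mathbb Z^J\times\mathbb R^F$. A linear function bounded above by a quadratic form on a subspace vanishes there. Hence $\theta_F=0$, and $\theta\cdot\beta=0$ gives $\theta_J\in\Theta$.

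If $|C|>\ell$, the closure is $\mathbb R^C$ by (R4), so $\theta=0$. This applies to every element of $\Theta$, extended by zeros. The case $|J|=1$ is immediate. ∎

Windows are related to justified objections as follows.

**Lemma 2.**

1. *Let $u$ be regular. Suppose that, for infinitely many $r$, there is an objection at $u$ that is justified in either sense, and let $k_i$ be its number of members of type $i$. Then there is a fractional objection $(\beta,p)$ at $u$ such that, along a subsequence, $k/r\to\beta$ and $k_F-r\beta_F$ converges to a point of $\Omega$. If the objections are justified in Zhou's sense, then $F=\emptyset$.*

2. *Let $(\beta,p)$ be a fractional objection at $u\in P$ such that $F\neq\emptyset$, (R1) holds, $\Gamma$ is nonsingular, and $L=\mathbb R\beta$. Let $K$ be a compact subset of the interior of $\Omega$. Then $u\notin M_r$ for all sufficiently large $r$ such that $r\beta_F+K$ meets $\mathbb Z^F$.*

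## 4 The limits of the bargaining sets

Let $E_r$ be the set of regular imputations with no fractional objection that is roundable at $r$. Let $G$ be the set of regular imputations at which every fractional objection has $F\ne\emptyset$ and a window with empty interior. We can now state the main result, in which $\triangle$ denotes symmetric difference.

**Theorem 1.** *For almost every $\omega$, as $r\to\infty$,*
$$\lambda(M_r\,\triangle\,E_r)\to0\qquad\text{and}\qquad\lambda\big(Z_r\,\triangle\,(P\setminus W)\big)\to0 .$$
*Moreover, $\lambda(G\setminus M_r)\to0$.*

Theorem 1 alone does not say that anything non-Walrasian survives. The next result shows that a set of positive measure does.

**Theorem 2.** *For almost every $\omega$ and every Walrasian imputation $u^*$,*
$$\lim_{\rho\to0}\ \liminf_{r\to\infty}\ \frac{\lambda(M_r\cap Z_r\cap P_\rho)}{\lambda(P_\rho)}=1,\qquad\text{where } P_\rho=\{u\in P:|u-u^*|<\rho\}.$$
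*In particular, $\liminf_r\lambda(M_r\cap Z_r)>0$, and neither bargaining set converges to the Walrasian allocations along any subsequence.*

In several familiar classes of economies the windows collapse, and the two bargaining sets have the same limit.

**Corollary 1.** *Suppose that $\ell=2$, or $n=2$, or all types have the same homothetic preferences. For almost every $\omega$, we have $\lambda(M_r\,\triangle\,(P\setminus W))\to0$, and $M_r$ converges to the closure of $P\setminus W$ in the Hausdorff distance.*

*Proof.* Consider a regular objection with $F\neq\emptyset$. In the first two cases, $|J|=1$ or $|C|>\ell$, so $\Theta=\{0\}$. In the third, all $m_j(p)$ coincide, so $\Lambda$ vanishes on $\Theta$. Thus $G$ is the set of regular points of $P\setminus W$. The first claim follows from Theorem 1 and (1).

The imputations with an integral objection form a closed set. Hence $P\setminus W$ is the union of a relatively open set $O$ and the Walrasian imputations, and the latter belong to every $M_r$. By Theorem 2, $\omega$ is not Pareto optimal. At any $u\in P$, some type is therefore strictly above its endowment utility, and all other utilities can be raised at its expense. So every neighborhood of $u$ in $P$ has positive measure. Each neighborhood of a point of $O$ thus meets $M_r$ for all large $r$. Compactness and (1) give Hausdorff convergence. ∎

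Two examples show the range of possible behavior.

**Example 1.** Let $n=2$. A single type cannot improve on an individually rational allocation, and the two types together cannot improve on a Pareto optimal one. Hence $W=\emptyset$. For any smooth preferences, any number of goods, and almost all endowments, both bargaining sets asymptotically fill the entire contract curve.

**Example 2.** Let $n=\ell=3$ and $U_i(x)=\sum_k\alpha_{ik}\log x_k$, with the following data. The equilibrium price is $p^*=(1,1)$.

| Type | $\alpha_i$ | $\omega_i$ | $z_i(p^*)$ |
|---|---|---|---|
| 1 | $(1/3,\,1/2,\,1/6)$ | $(2,15,13)$ | $(8,0)$ |
| 2 | $(1/3,\,1/6,\,1/2)$ | $(18,6,6)$ | $(-8,-1)$ |
| 3 | $(1/3,\,1/3,\,1/3)$ | $(4,3,5)$ | $(0,1)$ |

No proper coalition has net trades summing to zero. By (F1), all imputations near $u^*=v(p^*)$ are therefore in the core of the unreplicated economy.

Evaluate Definition 2 at $p^*$ and $\beta=(1,1,1)$, with $J=\{1,2\}$ and $F=\{3\}$. We obtain
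$$\Delta=\begin{pmatrix}-16&8\\16/3&-29/2\end{pmatrix},\qquad A_{11}=16,\qquad m_1-m_2=(0,1/3).$$
Both $\Delta$ and $\Gamma$ are nonsingular. The minimum of $Q(\xi)$ over $\xi_3$ is $64(\xi_1-\xi_2)^2/(2A_{11})$, so $\Theta=\{(s,-s):|s|\le2\}$. Equation (2) gives $\delta=0$ and $\eta=-s/3$. Hence $\Omega=[-2/3,2/3]$.

For $u_3$ near $u_3^*$, the equation $\Phi=0$ has a nearby solution $(p,\beta_3)$. Since $\Delta$ is nonsingular, $d\beta_3/du_3\ne0$, so we can arrange that $\beta_3<1$. Then $\sum_iz_i(p)\neq0$, and hence $\varphi(v(p))>0$. Lowering the first two coordinates of $v(p)$ slightly gives an imputation at which $(\beta,p)$ is a fractional objection satisfying (R1). All nearby imputations have such an objection too.

For these objections, $L=\mathbb R\beta$ and $\Theta=\{(s,-s):|s|\le\min_{\xi_3}Q(1,0,\xi_3)\}$. By continuity, the interior of the window contains $[-1/2,1/2]$. By Lemma 2(2), every imputation in this open subset of the core lies outside $M_r$ for all large $r$. The argument persists under small changes of $\omega$, so the conclusion of Corollary 1 fails in general.

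## 5 Related literature

The closest work is Anderson, Trockel, and Zhou (1997). They identified the integer problem and proved that, in their example, the measure of the equal-treatment imputations outside the bargaining sets tends to zero. Example 1 extends their conclusion to almost all two-type economies, and Theorem 2 establishes nonconvergence for any numbers of types and goods. Nontrivial windows require at least three of each, so they do not arise in their setting.

Mas-Colell (1989) introduced Walrasian objections and showed that they are the justified objections of an atomless economy. The observation that a justified objection must include every agent of a type that gains strictly also comes from this literature. We use it in Step 1 of Appendix B.

Other papers recover convergence with different rules for objections. Anderson (1998), extending work of Geanakoplos and of Shapley and Shubik, proved convergence theorems for bargaining sets in which objections have leaders. Hervés-Estévez and Moreno-García (2018a, 2018b) obtained equivalence and limit results for modified bargaining sets, drawing on the fractional participation of Aubin (1979). We keep the original definitions.

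Our proofs use several established techniques. Approximating real weights by integer coalitions goes back to Debreu and Scarf (1963). Second-order estimates of blocking appear in work on the rate of core convergence (Debreu, 1975; Anderson, 1987). In our problem the exact second-order term is needed, because it has the same order as the effect of rounding. The genericity argument follows Balasko's (1992) method of fixing prices and incomes, which makes the relevant determinants polynomial in net trades.

## 6 Concluding comments

For almost all endowments, Mas-Colell's equivalence theorem has no counterpart along the sequence of replicas. Asymptotically, the Zhou set discards only the imputations with an integral objection. The Mas-Colell set also discards those with a fractional objection whose rounding error can be absorbed through income effects.

Our description concerns equal-treatment imputations and holds in measure. This suffices for nonconvergence of the full bargaining sets, but we have not described their unequal-treatment allocations.

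# Appendix

## A Proof of Proposition 1

Fix disjoint sets $J\ne\emptyset$ and $F$, and fix $j\in J$. A zero of $\Phi$ satisfies $u_F=v_F(p)$. If $|F|\ge\ell$, this confines $u_F$ to a null set, so we assume that $|F|\le\ell-1$.

**Step 1: Parametrization.** Take as parameters a price $p$, weights $\beta_F\in(0,1)^F$, incomes $w\in\mathbb R^N_{++}$, and net trades $\zeta_i\in\mathbb R^{\ell-1}$ for $i\ne j$. Set $\beta=1$ on $J$ and $\zeta_j=-\sum_{C\setminus\{j\}}\beta_i\zeta_i$. With $d_i$ the demand function, define
$$\omega_i=d_i(p,w_i)-(\zeta_i,-p\cdot\zeta_i)\quad(i\in N),\qquad u_i=U_i(d_i(p,w_i))\quad(i\in F).$$
Every zero of $\Phi$ with weights in $(0,1)^F$ arises in this way, with $\zeta_i=z_i(p)$. The map from parameters to $(\omega,u_F)$ is smooth between spaces of the same dimension $n\ell+|F|$. It therefore sends null sets to null sets.

**Step 2: Conditions (R2)–(R4).** Condition (R3) excludes a null set of weights. Now fix $(p,\beta_F,w)$. Then $A$ and the $m_i$ are fixed, and $\Delta=-A-\sum_C\beta_im_i\zeta_i^\top$. Thus $\det\Delta$ and $\det\Gamma$ are polynomials in $\zeta$.

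Neither polynomial is identically zero. Choose $\zeta$ small, with $(\zeta_i)_{i\in F}$ linearly independent. Then $\delta^\top\Delta\delta<0$ for all $\delta\ne0$. If $\Gamma(\delta,\eta)=0$, then $\delta^\top\Delta\delta=0$, so $\delta=0$ and then $\eta=0$. Hence (R2) holds for almost all parameters.

If $|C|\le\ell$, the vectors $\zeta_i$, $i\in C\setminus\{j\}$, are almost always independent, and then $L=\mathbb R\beta$. Suppose that $|C|>\ell$ and that an integer vector $a\ne0$ is orthogonal to $L$. Then $a_i=\delta\cdot\zeta_i$ on $C$ for some $\delta$, and $a_{C\setminus\{j\}}\ne0$ because $a\cdot\beta=0$. So the vectors $(\zeta_i,a_i)$, $i\in C\setminus\{j\}$, fail to span $\mathbb R^\ell$, although there are at least $\ell$ of them. For each of the countably many $a$, this confines $\zeta$ to a null set.

By Fubini's theorem, for almost every $\omega$ and almost every $u_F$, all these zeros of $\Phi$ satisfy (R2)–(R4). In particular they are isolated, and hence countable. The case $J=N$, together with compactness, shows that there are finitely many Walrasian prices.

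**Step 3: Condition (R1).** Let $i\notin F$. For almost every $u_F$, only countably many values of $u_i$ equal $v_i(p)$ at such a zero. If $F\cup\{i\}\ne N$, this excludes a $\lambda$-null set. If $F\cup\{i\}=N$, equality gives $u=v(p)$, so $u$ is one of the finitely many Walrasian imputations by (F3). There are finitely many choices of $(J,F)$, so the proof is complete. ∎

For later use, apply the same parametrization to the Walrasian equilibria. Any $n-1$ of the net trades can be chosen freely. The polynomial argument of Step 2 then shows that, for almost every $\omega$, each Walrasian price $p^*$ has the following properties.

- **(G1)** If $J\neq\emptyset$ and $F$ are disjoint, $J\cup F\ne N$, and $|F|\le\ell-2$, then $\sum_Jz_j(p^*)$ is not in the span of $\{z_i(p^*):i\in F\}$.
- **(G2)** If $F\subsetneq N$ and $|F|\le\ell-2$, then the matrix $\Gamma$ formed from $p^*$, $\beta=(1,\dots,1)$, and $F$ is nonsingular.

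## B Proof of Lemma 2(1)

In either sense, a justified objection $(S,y)$ has no counterobjection by a crossing coalition. Replacing $y$ with a Pareto improvement for $S$ preserves this property. We may therefore assume that $y$ is Pareto optimal for $S$, with supporting price $p^r$.

For every agent $a$, put $\tau_a=c_a(p^r,t_a)$ and $\zeta_a=z_a(p^r,\tau_a)$. Write $\tau(T)$ and $\zeta(T)$ for sums over $T$, so that $\tau(S)=0$ and $\zeta(S)=0$. Let $S_i$ be the set of members of type $i$.

**Step 1: If $0<k_i<r$, then $t_a=u_i$ on $S_i$.**

Individual rationality gives $|S|\ge2$. If $a\in S_i$ had $t_a>u_i$, replacing $a$ with an outsider of the same type would give a crossing counterobjection. This proves the claim.

Since some member gains, some $k_i$ equals $r$, and $r\le|S|\le nr$. In Zhou's case every member gains, so every $k_i$ is $0$ or $r$. Also, $S$ has an outsider, because the grand coalition cannot improve on $u$.

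**Step 2: The prices $p^r$ and the bundles $y_a$ stay in compact subsets of the positive orthants.**

At least half of the members have $\|y_a\|_1\le2\max_i\|\omega_i\|_1$. By individual rationality, their bundles lie in a fixed compact set $X\subset\mathbb R^\ell_{++}$. This proves the claim for $p^r$.

Suppose that some member's bundle $y_a$ is unbounded along a subsequence. Let $b$ be an outsider, and let $x_b$ be its bundle at $u$. For large $r$, we can choose $s\in(0,1)$ so that
$$g=sy_a-\omega_a+\omega_b-x_b$$
is bounded and $(p^r,1)\cdot g\ge1$. The crossing coalition $(S\setminus\{a\})\cup\{b\}$ can give $b$ more than $x_b$, keep the other bundles, and still have $g$ left to distribute. Divide $g$ equally among the members with bundles in $X$. Each gains a first-order amount of order $1/r$, with an error $O(1/r^2)$. This is a counterobjection for large $r$, a contradiction. Thus the bundles are bounded, and individual rationality keeps them away from the boundary.

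**Step 3: A second-order inequality.**

Let $A_r=-\frac1r\sum_SD_p^2c_a(p^r,t_a)$. These matrices are bounded and uniformly positive definite. Let $T$ be a crossing coalition that differs from $S$ in a bounded number of agents, and put $f(q)=\sum_Tc_a(q,t_a)$. Then $\zeta(T)$ is bounded, and uniformly for bounded $\delta$,
$$r\big[f(p^r+\delta/r)-f(p^r)\big]=\zeta(T)\cdot\delta-\tfrac12\delta^\top A_r\delta+o(1).$$
Since $f$ is concave, it attains its maximum at a bounded $\delta$. By (F2), the maximum is nonnegative. Therefore
$$r\,\tau(T)+\tfrac12\zeta(T)^\top A_r^{-1}\zeta(T)\ge-o(1). \tag{3}$$

**Step 4: The limit is a fractional objection.**

Fix $H\geq1$. Let $B$ consist of the $H$ members with the largest $\tau_a$, and let $b$ be any outsider. Applying (3) to $(S\setminus B)\cup\{b\}$ gives
$$0\le\tau(B)\le\tau_b+O(1/r).$$
Thus $\tau_b\ge-o(1)$. Since $\tau_b$ is bounded, the $H$-th largest transfer in $S$ is at most $\text{const}/H+o(1)$. As $H$ is arbitrary and $\tau(S)=0$, it follows that $\frac1r\sum_S|\tau_a|\to0$.

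Pass to a subsequence with $p^r\to p$ and $k/r\to\beta$. Then $\max_i\beta_i=1$, $\sum_i\beta_iz_i(p)=0$, and $A_r\to A$.

If $v_i(p)>u_i$, an outsider of type $i$ would have $\tau_b\to c_i(p,u_i)<0$. Hence $k_i=r$ for large $r$. If $v_i(p)<u_i$, members of type $i$ have transfers bounded below by a positive constant, so $\beta_i=0$. Thus $(\beta,p)$ is a fractional objection.

If $F=\emptyset$, the proof is complete. By Step 1, this covers Zhou's case. Assume from now on that $F\ne\emptyset$. By (R1), $k_j=r$ for $j\in J$ and large $r$.

**Step 5: The scaled transfers converge to a point of $\Theta$.**

Let $B\subseteq S$ have bounded size. In $S\setminus B$, replace one member whose type is in $F$ with an outsider of the same type. The resulting coalition crosses $S$, and by Step 1 the exchange changes neither $\tau$ nor $\zeta$. Hence (3) gives
$$r\,\tau(B)\le\tfrac12\zeta(B)^\top A^{-1}\zeta(B)+o(1). \tag{4}$$
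Taking singletons, we obtain $\tau_a\le\kappa/r$ on $S$ for some constant $\kappa>0$. By (R1), it follows that $k_i=0$ for $i\notin C$ and large $r$.

For $i\in C$, let $\sigma^r_{i,H}$ be $r$ times the $H$-th largest transfer in $S_i$. It is at most $\kappa$. Since $\tau(S_i)\ge-n\kappa$, its lower limit is at least $-n\kappa/\beta_i$. Along a diagonal subsequence, $\sigma^r_{i,H}\to\sigma_{i,H}$ for every $H$. As $H\to\infty$, the numbers $\sigma_{i,H}$ decrease to a finite limit $\theta_i$.

Given $h\in\mathbb Z_+^C$, let $B$ contain the $h_i$ members of each type $i$ with the largest transfers. Then $\zeta(B)\to z(h)$ and $\lim r\tau(B)\ge\theta\cdot h$. Hence (4) gives $\theta\cdot h\le Q(h)$.

For every $H$,
$$\sum_{a\in S_i}(\tau_a-\theta_i/r)^+\le\frac{H(\kappa+|\theta_i|)}{r}+(\sigma^r_{i,H}-\theta_i)^+ ,$$
so the left side tends to zero. On the other hand,
$$\sum_{i\in C}\sum_{a\in S_i}(\tau_a-\theta_i/r)\to-\theta\cdot\beta .$$
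Thus $\theta\cdot\beta\ge0$. Lemma 1 now gives $\theta_F=0$ and $\theta_J\in\Theta$. In particular $\theta\cdot\beta=0$, and the last two displays imply
$$\sum_{i\in C}\sum_{a\in S_i}|\tau_a-\theta_i/r|\to0. \tag{5}$$

**Step 6: The rounding error converges to a point of $\Omega$.**

By (5), $\tau(S_j)\to\theta_j$ for $j\in J$, $\tau(S_i)\to0$ for $i\in F$, and $\sum_S\tau_a^2\to0$. Expanding $\zeta(S)=0$ in the transfers gives
$$\sum_{i\in C}k_iz_i(p^r)\to-\sum_{j\in J}\theta_jm_j(p).$$
For $i\in F$, Step 1 gives $\tau(S_i)=k_ic_i(p^r,u_i)$, so $r\,c_i(p^r,u_i)\to0$. Therefore
$$r\,\Phi(p^r,k_F/r)\to\Big(-\sum_{j\in J}\theta_jm_j(p),\ 0\Big).$$
Since $\Phi(p,\beta_F)=0$ and $\Gamma$ is nonsingular, the inverse function theorem yields $k_F-r\beta_F\to\Lambda\theta_J\in\Omega$. ∎

## C Proof of Lemma 2(2)

**Step 1: $\Theta$ is a neighborhood of $0$ in $V=\{\theta\in\mathbb R^J:\sum_j\theta_j=0\}$.**

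Subtracting $(\min_J\xi_j)\beta$ from $\xi$ changes neither side of the inequality defining $\Theta$. It therefore suffices to consider
$$\Xi=\{\xi\in\mathbb Z^J\times\mathbb R^F:\ \min_J\xi_j=0,\ \xi_J\ne0\}.$$
Since $L=\mathbb R\beta$ and $\beta\gg0$, the map $\xi\mapsto z(\xi)$ is injective on each coordinate hyperplane. Hence there is $\gamma>0$ such that
$$|\xi|\ge1,\qquad|z(\xi)|\ge\gamma|\xi|,\qquad Q(\xi)\ge\gamma|\xi|\qquad(\xi\in\Xi). \tag{6}$$
Every $\theta\in V$ with $|\theta|\le\gamma$ is thus in $\Theta$.

**Step 2: Construction of the objection.**

We may assume that $K\ne\emptyset$. Then $\Lambda$ maps $V$ onto $\mathbb R^F$, and $K\subseteq(1-2\varepsilon)\Omega$ for some $\varepsilon\in(0,1/2)$. For small $s\in V$, the implicit function theorem gives a smooth solution $(q(s),b(s))$, near $(p,\beta_F)$, of
$$\sum_{j\in J}z_j(q,s_j)+\sum_{i\in F}b_iz_i(q)=0,\qquad c_i(q,u_i)=0\quad(i\in F).$$
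It satisfies $Db(0)=\Lambda|_V$, so $b$ is a submersion near $0$.

Suppose that $k_F\in\mathbb Z^F$ and $k_F-r\beta_F=\Lambda\theta'$, with $\theta'\in(1-2\varepsilon)\Theta$. Then $b(\theta'/r)=k_F/r+O(1/r^2)$. Hence there is $\theta=\theta'+O(1/r)$ in $V$ with $b(\theta/r)=k_F/r$. By Step 1, $\theta\in(1-\varepsilon)\Theta$ for large $r$.

Let $S$ contain all agents with types in $J$ and $k_i$ agents of each type $i\in F$. Give them their demands at $q=q(\theta/r)$, with transfers $\theta_j/r$ for $j\in J$ and no other transfers. The first $\ell-1$ markets clear by construction, and the last clears because the transfers sum to zero. Types in $F$ obtain $u_i$. By (R1), types in $J$ gain strictly for large $r$. This is an objection, and its utility levels $t_i$ depend only on types.

**Step 3: The objection is justified for large $r$.**

Suppose that, for infinitely many $r$, there is a counterobjection with $h_i\le r$ members of type $i$. For $i\notin C$, (R1) gives $c_i(q',u_i)>0$ for $q'$ near $p$. By (F1),
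$$\sum_{i\in C}h_ic_i(q',t_i)<0\quad\text{for all $q'$ in a fixed neighborhood of $p$}. \tag{7}$$
At $q'=q$ this says that $\theta\cdot h_J<0$, so $h_J$ is not constant. Put $\mu=\min_Jh_j$ and $\xi=h_C-\mu(\mathbf 1_J,k_F/r)$. Then $\xi\in\Xi$ and $\theta\cdot h_J=\theta\cdot\xi_J$.

By market clearing in $S$, the gradient of the sum in (7) at $q$ is
$$\sum_{i\in C}\xi_iD_pc_i(q,t_i)=z(\xi)+o(|\xi|).$$
Let $A_h=-\sum_C(h_i/r)D^2_pc_i(p,v_i(p))$, which is bounded. Evaluating (7) at $q+\delta/r$ and multiplying by $r$ gives, for bounded $\delta$,
$$\theta\cdot\xi_J+z(\xi)\cdot\delta-\tfrac12\delta^\top A_h\delta+o(|\xi|)<0. \tag{8}$$

Suppose that $|\xi|\to\infty$ along a subsequence. Take $\delta=Rz(\xi)/|z(\xi)|$ for a large constant $R$. By (6), the left side of (8) tends to $+\infty$, a contradiction.

Hence $\xi$ is bounded, and $A_h=(\mu/r)A+o(1)$ with $\mu\le r$. Take $\delta=A^{-1}z(\xi)$. Since $-\theta\in(1-\varepsilon)\Theta$, the left side of (8) is at least
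$$\theta\cdot\xi_J+Q(\xi)-o(1)\ \ge\ \varepsilon Q(\xi)-o(1)\ \ge\ \varepsilon\gamma-o(1).$$
This is again a contradiction. ∎

## D Proof of Theorem 1

Fix $\omega$ as in Proposition 1.

**Step 1: The Zhou set.** Let $u\in W$ be regular. By (R1), every member of its integral objection gains strictly, and every outsider $b$ has $c_b(p,u_b)>0$. A crossing coalition contains an outsider, so (F1) rules out a counterobjection. Thus $u\notin Z_r$ for every $r$.

If $u\notin W$ is regular, Lemma 2(1) shows that $u\in Z_r$ for all large $r$. Bounded convergence gives the claim about $Z_r$.

**Step 2: Local structure.** Let $u^\circ$ be regular, and let $(\beta,p)$ be a fractional objection at $u^\circ$. By (R1), all nearby fractional objections at nearby imputations have the same $J$ and $F$. By (R2), they form a single smooth branch that depends only on $u_F$. Compactness then shows that all fractional objections at imputations near $u^\circ$ lie on finitely many such branches.

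On a branch with $F\neq\emptyset$, the map $u_F\mapsto\beta_F$ is a local diffeomorphism. Indeed, if $d\beta_F=0$, then $\Delta\,dp=0$, so $dp=0$ and $du_F=0$. Hence $\beta_F$ has an absolutely continuous distribution under $\lambda$. By the Riemann–Lebesgue lemma, on every measurable set of positive measure in the domain of the branch, $r\beta_F$ is asymptotically uniformly distributed modulo $\mathbb Z^F$.

**Step 3: The boundaries of the windows are negligible.** Let $D_r(\varepsilon)$ be the set of regular imputations having an objection with $F\ne\emptyset$ and $\operatorname{dist}(r\beta_F+\partial\Omega,\mathbb Z^F)\le\varepsilon$. We claim that
$$\lim_{\varepsilon\to0}\ \limsup_{r\to\infty}\ \lambda(D_r(\varepsilon))=0. \tag{9}$$

Partition the regular imputations into countably many measurable sets, each contained in a neighborhood from Step 2. Since $\lambda$ is finite, it suffices to treat one such set $Y$ and one branch.

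Along the branch, $\Theta$ is locally bounded and has a closed graph. Thus $\Omega$ and $\partial\Omega$ are Borel maps into the separable space of compact sets. Split $Y$ into countably many pieces, on each of which $\partial\Omega$ is within Hausdorff distance $\varepsilon$ of a fixed compact set. Applying Step 2 to each piece bounds the upper limit of the contribution of this branch by
$$\int_Y\min\Big\{1,\ \operatorname{vol}\{\eta:\operatorname{dist}(\eta,\partial\Omega(u))\le3\varepsilon\}\Big\}\,d\lambda(u).$$
The boundary of a compact convex set has volume zero. The integral therefore tends to zero with $\varepsilon$, which proves (9).

**Step 4: The Mas-Colell set.** Fix $\varepsilon>0$ and a regular $u$, which has finitely many fractional objections. Consider those $r$ with $u\notin D_r(\varepsilon)$.

If $u\in E_r$, every objection has $F\ne\emptyset$ and $\operatorname{dist}(r\beta_F+\Omega,\mathbb Z^F)>\varepsilon$. By Lemma 2(1), $u\in M_r$ for all but finitely many such $r$.

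If $u\notin E_r$, some objection is roundable. If it is integral, then $u\notin M_r$ by (1). Otherwise $r\beta_F+K$ meets $\mathbb Z^F$, where $K=\{\eta\in\Omega:\operatorname{dist}(\eta,\partial\Omega)\ge\varepsilon\}$. In this case $\Theta\ne\{0\}$, so $L=\mathbb R\beta$ by Lemma 1 and (R4). By Lemma 2(2), $u\notin M_r$ for all but finitely many such $r$.

Bounded convergence now gives $\lambda\big((M_r\,\triangle\,E_r)\setminus D_r(\varepsilon)\big)\to0$, and (9) gives $\lambda(M_r\,\triangle\,E_r)\to0$.

Finally, a window with empty interior equals its boundary. Hence $G\setminus E_r\subseteq D_r(\varepsilon)$ for every $\varepsilon$, and so $\lambda(G\setminus M_r)\to0$. ∎

## E Proof of Theorem 2

Fix $\omega$ satisfying Proposition 1, (G1), and (G2), and let $p^*$ be the Walrasian price for $u^*$. By (G1), every type trades at $p^*$, so $u_i^*>U_i(\omega_i)$ for all $i$. Hence $\lambda(P_\rho)$ has order $\rho^{n-1}$. Since $G\subseteq P\setminus W$, Theorem 1 reduces the claim to $\lambda(P_\rho\setminus G)=O(\rho^n)$.

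By Lemma 1, a regular imputation outside $G$ has an objection with $F=\emptyset$, or one with $|J|\ge2$ and $|C|\le\ell$. In both cases $|F|\le\ell-2$. Fix such a pair $(J,F)$, and let $Y$ be the set of imputations having an objection with this pair. We may assume that $u^*$ lies in the closure of $Y$.

**Step 1: The limiting objection.** As $u\to u^*$ in $Y$, these objections accumulate only at fractional objections $(\beta,p)$ at $u^*$, with $\beta=1$ on $J$ and $\beta=0$ off $J\cup F$. The strictly concave function
$$q\mapsto\sum_i\beta_ic_i(q,v_i(p))$$
attains its maximum $0$ at $p$. It is nonnegative at $p^*$, because $v_i(p)\ge u_i^*$ whenever $\beta_i>0$. Hence $p=p^*$.

Now (G1) forces $J\cup F=N$, so $|J|\ge2$ in both cases. Moreover, $\sum_F(\beta_i-1)z_i(p^*)=0$, and (G2) gives $\beta=(1,\dots,1)$. By (G2) and the implicit function theorem, for $u\in Y$ near $u^*$ the objection has price $\pi(u_F)$, where $\pi$ is smooth and $\pi(u_F^*)=p^*$.

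**Step 2: The set $Y$ is thin near $u^*$.** Let $\nu=D\varphi(u^*)$, so that $\nu_i=\partial_tc_i(p^*,u_i^*)>0$. Since $\nu$ is normal to $P$ at $u^*$, we have $\nu\cdot(u-u^*)=O(|u-u^*|^2)$ on $P$. Differentiating $c_i(p,v_i(p))=0$ gives
$$\sum_i\nu_iDv_i(p^*)=-\sum_iz_i(p^*)=0,$$
so $\nu\cdot(v(p)-u^*)=O(|p-p^*|^2)$.

Put $g_i(u)=v_i(\pi(u_F))-u_i$. For $u\in Y$ near $u^*$, these numbers are zero on $F$ and nonnegative on $J$. The preceding estimates give $\nu\cdot g(u)=O(|u-u^*|^2)$. For any fixed $j\in J$, it follows that $|g_j(u)|=O(\rho^2)$ on $Y\cap P_\rho$.

Use as local coordinates on $P$ all utilities except that of another member of $J$. In these coordinates $\partial g_j/\partial u_j=-1$. Hence $\lambda(Y\cap P_\rho)=O(\rho^{n-2}\cdot\rho^2)=O(\rho^n)$. Summing over the finitely many pairs $(J,F)$ proves the limit formula. The nonconvergence statement follows because the set of Walrasian imputations is finite. ∎
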